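# A one-page proof of the higher-order Balog–Szemerédi–Gowers theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer, Jin and Xu proved that if a set has a popular $k$-fold sum, then a large part of it lies in a set of controlled size and small doubling. Their proof uses the asymmetric Balog–Szemerédi–Gowers (BSG) theorem, and through it the ordinary one. We give a one-page proof that uses only averaging and Hölder's inequality. It assumes no form of BSG and no sumset inequality, and it gives explicit, slightly stronger bounds. Sampling the same construction gives their algorithmic version. We also show that $k$ must be exponential in $c/\varepsilon$, which rules out the linear dependence they raised as a possibility.

## 1. Introduction

A *$k$-representation* of $z$ is a tuple $(a_1,\dots,a_k)\in A^k$ with $a_1+\dots+a_k=z$. The central theorem of Fischer, Jin and Xu [FJX] is the higher-order BSG theorem of their title, stated there as "Popular $k$-Sums Imply Low-Doubling Structure".

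**Theorem A** [FJX]. *For all $c,\varepsilon>0$ there is $k=k(c,\varepsilon)$ with the following property. Let $A\subseteq\mathbb Z$ have $n$ elements, and suppose some integer has $\Omega(n^{k-1-c})$ $k$-representations. Then there are $H\subseteq \mathbb Z$ and $K=O_{c,\varepsilon}(n^\varepsilon)$ such that*
$$|H|\le Kn^{1+c},\qquad |H+H|\le K|H|,\qquad |A\cap H|\ge n/K .$$

They also find such an $H$ in randomized time $\tilde O(n^{1+c+\varepsilon})$, and apply this to low-rank 3SUM and to reductions from Min-Plus Convolution. General 3SUM and Min-Plus Convolution now have truly subquadratic algorithms [AV, CIMY], so the hardness hypotheses behind those reductions are false. Theorem A is unconditional and is unaffected. This paper proves Theorem A and its algorithmic version. It does not revisit the applications.

### Previous proofs

The only proof of Theorem A that I know in the literature is the one in [FJX, §3 and §7]. It has three layers.

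1. The popular sum is converted to a higher additive energy. Induction on $k$ and a dyadic decomposition then give a set having large energy with $A$.
2. The asymmetric BSG theorem of Tao and Vu [TV, §2.6] is applied. Its proof builds a chain of symmetry sets by repeated dyadic decompositions, and later unwinds the chain. See also [Sh, Appendix].
3. The ordinary BSG theorem is applied to one member of the chain.

A shorter route can be assembled from the $\ell^2$-flattening method of Bourgain and Gamburd [BG]. That route needs a weighted BSG theorem such as [BGGT, Proposition A.1], which is proved by reducing from a measure to a set and then invoking BSG for sets. So it too contains the third layer. The shortest proof of that layer I know is Schoen's [Sc]; see [Ko, §2] for an exposition.

### What is new

We prove the following statement from scratch.

**Theorem 1.** *Let $A$ be a set of $n\ge1$ elements in an abelian group. Let $t\ge1$ be an integer and $k=4^t$. Suppose some element has at least $n^k/N$ $k$-representations, where $N\ge n$, and put $L=(N/n)^{1/t}$. Then there is a set $H$ with*
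$$|H|\le 4N,\qquad |H+H|\le 128L^4|H|,\qquad |A\cap H|\ge \frac{n}{4L}.$$

**Theorem 1 implies Theorem A.** Suppose there are at least $\gamma n^{k-1-c}$ representations, with $0<\gamma\le1$ constant. Take $t=\lceil 4c/\varepsilon\rceil$ and $N=n^{1+c}/\gamma$. Then $L^4\le\gamma^{-4}n^\varepsilon$, so $K=128\gamma^{-4}n^\varepsilon$ works. In fact $|H|=O(n^{1+c})$, with no loss of $n^\varepsilon$.

The whole proof of Theorem 1 is Section 2. It replaces the three layers by a single argument about as long as a proof of the third layer alone. Two features make this possible.

* We weight each pair $x,y$ by the *reciprocal* of the probability of the difference $x-y$. This gives an exact identity, (1) below, valid for every probability distribution. No level sets or sets of popular differences are needed.
* The set we construct satisfies $H=s-H$ for some $s$. Hence $|H+H|=|H-H|$, and no Plünnecke–Ruzsa inequality is needed to pass from differences to sums.

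Several ideas are borrowed. Pigeonholing over convolution powers comes from [BG], and Borenstein and Croot [BC] use a related halving of $k$ followed by averaging. The choice of $s$ is a form of dependent random choice, as in [Go, SSV, Sc]. Conditioning two independent variables on their sum appears in Tao's entropic BSG theorem [Ta].

Sections 3 and 4 are supplements and are not needed for Theorem A. Section 3 proves the algorithmic version. Section 4 shows that the least admissible $k$ is $2^{\Theta(c/\varepsilon)}$ for small $\varepsilon$. The previous lower bound was $\Omega(c/\varepsilon)$ [FJX, §3.1].

## 2. Proof of Theorem 1

A *distribution* is a finitely supported nonnegative function on the group with sum $1$. We write $f(H)=\sum_{x\in H}f(x)$, and $*$ denotes convolution.

**Lemma 2.** *Let $L,M>0$. Let $f$ be a distribution with $f\le L/M$ everywhere and $\sum_s (f*f)(s)^2\ge 1/M$. Then there is $H\subseteq\operatorname{supp}f$ with*
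$$|H|\le 4M,\qquad |H+H|\le128L^4|H|,\qquad f(H)\ge \frac1{4L}.$$

*Proof.* Let $X,Y$ be independent with distribution $f$. Let $g=f*f$ be the distribution of $X+Y$, and let $r$ be the distribution of $X-Y$. Note that $r$ is even. For $s\in\operatorname{supp}g$, let
$$\nu_s(x)=\frac{f(x)f(s-x)}{g(s)}$$
be the distribution of $X$ given $X+Y=s$. For $x\in\operatorname{supp}\nu_s$ put
$$\varphi_s(x)=\mathbb E_{y\sim\nu_s}\frac1{r(x-y)} .$$
This is finite because $r(x-y)\ge f(x)f(y)>0$.

**Step 1: choose $s$.** Since $\sum_s f(s-x)f(s-y)=r(x-y)$, we have
$$\sum_s g(s)^2\,\mathbb E_{\nu_s}\varphi_s=\sum_{x,y\in\operatorname{supp}f}\frac{f(x)f(y)}{r(x-y)}\sum_s f(s-x)f(s-y)=1. \tag{1}$$
Put $D(s)=\mathbb E_{\nu_s}\varphi_s+1/g(s)$. Adding $\sum_s g(s)=1$ to (1) gives
$$\sum_s g(s)^2D(s)=2. \tag{2}$$
As $\sum_s g(s)^2\ge1/M$, some $s$ has $D(s)\le 2M$. Fix this $s$, drop the subscripts, and define
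$$H=\{x\in\operatorname{supp}\nu:\ \varphi(x)\le4M\}.$$

**Step 2: $H$ is large.** Since $\mathbb E_\nu\varphi\le 2M$, Markov's inequality gives $\nu(H)\ge1/2$. Since $1/g(s)\le2M$ and $f\le L/M$,
$$\nu\le 2Lf\le 2L^2/M. \tag{3}$$
Hence $f(H)\ge 1/(4L)$ and $|H|\ge M/(4L^2)$.

**Step 3: $H$ is symmetric.** The reflection $x\mapsto s-x$ preserves $\nu$. As $r$ is even, it also preserves $\varphi$. So $H=s-H$, and therefore $|H+H|=|H-H|$.

**Step 4: $H-H$ and $H$ are small.** Let $x,x'\in H$. Consider the three functions of $y$
$$\frac1{r(x-y)},\qquad \frac1{r(y-x')},\qquad r(x-y)\,r(y-x').$$
Their product is $1$ on $\operatorname{supp}\nu$. By Hölder's inequality, the product of their $\nu$-means is at least $1$. Using (3),
$$1\le\varphi(x)\,\varphi(x')\sum_y\nu(y)\,r(x-y)\,r(y-x')\le 32L^2M\cdot(r*r)(x-x').$$
Thus the distribution $r*r$ gives mass at least $1/(32L^2M)$ to every element of $H-H$. It follows that
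$$|H+H|=|H-H|\le32L^2M\le128L^4|H|.$$
Likewise, Cauchy–Schwarz gives $1\le\varphi(x)\sum_y\nu(y)r(x-y)\le4M\,(\nu*r)(x)$ for every $x\in H$. Summing over $x$ gives $|H|\le4M$. ∎

*Proof of Theorem 1.* Let $\mu$ be the uniform distribution on $A$, and let $f_j=\mu^{*4^j}$. Then $\max f_0=1/n$, and by hypothesis $\max f_t\ge1/N=1/(nL^t)$. Let $j\in\{1,\dots,t\}$ be least such that
$$\max f_j\ge \frac1{nL^j}. \tag{4}$$
Put $M=nL^j\le N$ and $f=f_{j-1}$. Then $f\le L/M$, by minimality of $j$ or, if $j=1$, because $f=\mu$. With $g=f*f$, Cauchy–Schwarz gives
$$\sum_s g(s)^2\ge\max (g*g)=\max f_j\ge1/M.$$
So Lemma 2 applies and yields a set $H$.

Write $f=\mu*\lambda$, where $\lambda=\mu^{*(4^{j-1}-1)}$ (the point mass at $0$ if $j=1$). Then
$$\mathbb E_{w\sim\lambda}\frac{|A\cap(H-w)|}{n}=f(H). \tag{5}$$
Since $f(H)\ge1/(4L)$, some translate $H-w$ contains at least $n/(4L)$ elements of $A$. Translation changes neither $|H|$ nor $|H+H|$. ∎

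**Remark.** Lemma 2 contains the ordinary BSG theorem. If $A$ has additive energy at least $n^3/K$, take $f=\mu$, $L=K$ and $M=Kn$. This gives $H\subseteq A$ with $|H|\ge n/(4K)$ and $|H\pm H|\le128K^4|H|$. These are the exponents that Schoen [Sc] obtained for $H-H$.

## 3. The algorithmic version

Arithmetic operations and comparisons have unit cost. In this section implied constants may depend on $t$, and $\tilde O$ hides powers of $\log N$.

**Theorem 3.** *Fix $t\ge1$ and let $k=4^t$. Given $A\subseteq\mathbb Z$ of size $n\ge2$ and $N\ge n$, put $L=(N/n)^{1/t}$. There is a randomized algorithm that runs in time $\tilde O(LN)$ and, with probability at least $1-N^{-10}$, does one of the following:*

* *it correctly reports that no integer has at least $n^k/N$ $k$-representations; or*
* *it outputs $H$ with $|H|=\tilde O(N)$, $|H+H|\le\tilde O(L^4)|H|$ and $|A\cap H|\ge n/(16L)$.*

Taking $t=\lceil5c/\varepsilon\rceil$ and $N=n^{1+c}/\gamma$ absorbs the logarithms into $K=O(n^\varepsilon)$. This gives the Monte Carlo algorithm of [FJX, §3.3], including its running time $\tilde O(n^{1+c+\varepsilon})$. That is the form in which their applications use Theorem A.

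*Proof.* Let $q=\lceil C\log N\rceil$, where $C=C(t)$ is large.

**The algorithm.** Run rounds $j=1,\dots,t$ in order. In round $j$, put $M=nL^j$ and $f=f_{j-1}$, and define $g,r,\nu_s,\lambda$ as in Section 2. Each of $f,g,r,\lambda$ can be sampled using $O(1)$ random elements of $A$. Let $P$ be the set of values seen in $\lceil40qM\rceil$ samples from $r$. Then perform $\lceil qL\rceil$ independent trials, each as follows.

1. Sample $s\sim g$. Sample $\lceil8qM\rceil$ independent pairs from $f\times f$. If fewer than $q$ pairs have sum $s$, abandon the trial. Otherwise let $y_1,\dots,y_q$ be the first coordinates of the first $q$ such pairs. These are independent samples from $\nu_s$.
2. Let $H'$ be the set of integers lying in at least $0.7q$ of the sets $y_i+P$. Put $H=H'\cap(s-H')$. If $|H|<M/(8L^2)$, abandon the trial.
3. Sample $\lceil qL\rceil$ shifts $w\sim\lambda$. If one satisfies $|A\cap(H-w)|\ge n/(16L)$, output $H-w$ and stop.

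If no round gives an output, report that there is no popular sum. Using sorting, a trial takes time $\tilde O(M+Ln)=\tilde O(N)$. The total time is therefore $\tilde O(LN)$.

**Sampling guarantees.** Except with probability $N^{O(1)}e^{-\Omega(q)}$, the following hold throughout.

* **(a)** $P$ contains every $d$ with $r(d)\ge1/(40M)$.
* **(b)** Step 1 succeeds if $g(s)\ge1/(4M)$, and abandons the trial if $g(s)<1/(20M)$.
* **(c)** $H'$ contains every $x$ with $\nu_s(x-P)\ge0.8$, and no $x$ with $\nu_s(x-P)<0.6$.

For (a), there are at most $40M$ such $d$, and each is missed with probability at most $e^{-q}$. Statements (b) and (c) are Chernoff bounds. In (c), the union bound runs over the $N^{O(1)}$ elements of $\operatorname{supp}f+P$. Assume (a)–(c) from now on.

Let $j^*\in\{1,\dots,t\}$ be the least index satisfying (4), or $\infty$ if there is none. In every round $j\le j^*$ we have $f\le L/M$.

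**Any output from a round $j\le j^*$ is valid.** By construction, $|H|\le|P|/0.7=\tilde O(N)$. By (b), $\max\nu_s\le20L^2/M$.

Let $x,x'\in H$. By (c), the set $(x-P)\cap(x'-P)$ has $\nu_s$-mass at least $0.2$, so it has at least $M/(100L^2)$ elements $y$. Each gives a different way to write $x-x'=(x-y)-(x'-y)$ as a difference of two elements of $P$. Since $H=s-H$ and $|H|\ge M/(8L^2)$,
$$|H+H|=|H-H|\le\frac{100L^2|P|^2}{M}=O(q^2L^2M)\le O(q^2L^4)\,|H|.$$
Step 3 checks the intersection with $A$ directly.

**If round $j^*$ is reached, it gives an output.** In this round $\sum_s g(s)^2\ge1/M$. Call $s$ *good* if $D(s)\le4M$. By (2), the other values of $s$ contribute at most $1/(2M)$ to $\sum_s g(s)^2$. Since $g\le L/M$, a sample $s\sim g$ is good with probability at least $1/(2L)$. So some trial uses a good $s$, except with probability $e^{-\Omega(q)}$. By (b), that trial passes step 1.

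For this $s$, let $H_0=\{x\in\operatorname{supp}\nu_s:\varphi_s(x)\le8M\}$. Steps 2 and 3 of Lemma 2, with the thresholds doubled, give
$$f(H_0)\ge\frac1{8L},\qquad |H_0|\ge \frac{M}{8L^2},\qquad H_0=s-H_0.$$
For $x\in H_0$, Markov's inequality gives $\Pr_{y\sim\nu_s}[1/r(x-y)>40M]\le1/5$. So $\nu_s(x-P)\ge0.8$ by (a). By (c) and symmetry, $H_0\subseteq H$, and the trial passes step 2.

Finally, $f(H)\ge1/(8L)$. By (5), each shift passes step 3 with probability at least $1/(16L)$. One of them passes, except with probability $e^{-\Omega(q)}$.

If some integer has at least $n^k/N$ representations, then $j^*\le t$, so the algorithm gives an output. Hence a negative report is correct. Taking $C$ large makes the total failure probability at most $N^{-10}$. ∎

## 4. The number of summands must be exponential

Section 2 gives $k=4^{\lceil4c/\varepsilon\rceil}$. It is remarked in [FJX, §3.1] that a dependence linear in $c/\varepsilon$ might be possible. The next theorem rules this out.

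**Theorem 4.** *If Theorem A holds for $c>0$, $0<\varepsilon<1/4$ and $k$, then $k>2^{c/(4\varepsilon)-c}$. Hence for $\varepsilon\le\min(c,1/8)$, the least admissible $k$ is $2^{\Theta(c/\varepsilon)}$.*

This section alone uses two results from the literature.

* **Plünnecke's inequality** [TV, Corollary 6.29]. If $|H+H|\le K|H|$, then $|H+H+H|\le K^3|H|$.
* **The quasicube inequality** ([MRSZ]; a special case of [GMRSZ, Theorem 1.1]). If $B\subseteq\mathbb Z^\ell$ is finite and $U\subseteq\{0,m\}^\ell$ for a positive integer $m$, then $|B+B+U|\ge|B||U|$.

We first transfer the second inequality to $\mathbb Z$. For $v\in\mathbb Z^d$, let $Q_v=\{a\cdot v:a\in\{0,1\}^d\}$.

**Lemma 5.** *Fix $d,h\ge1$. For all $v\in\mathbb Z^d$ outside a finite union of hyperplanes, the following holds. If $H\subseteq\mathbb Z$ has $1\le|H|\le h$, and $U$ lies in a translate of $Q_v$, then $|H+H+U|\ge|H||U|$.*

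*Proof.* Call a vector in $\mathbb Q^d\times\mathbb Q^h$ *short* if its entries lie in $\{0,\pm1,\pm2\}$. Only finitely many subspaces are spanned by short vectors. For each such subspace that contains a nonzero vector of the form $(u,0)$, fix one such $u$ and exclude the hyperplane $u\cdot v=0$.

We may assume $U\subseteq Q_v$. List $H$ as $x_1,\dots,x_h$, allowing repetitions. Let $\psi:\mathbb Q^{d+h}\to\mathbb Q$ be the linear map sending the standard basis to $v_1,\dots,v_d,x_1,\dots,x_h$. Let $W$ be the span of the short vectors in $\ker\psi$. By the choice of $v$, the space $W$ contains no nonzero vector $(u,0)$. So the first $d$ basis vectors remain independent in $V=\mathbb Q^{d+h}/W$.

Let $\tilde H\subseteq V$ be the image of the last $h$ basis vectors. Let $\tilde U$ be the image of $\{(a,0):a\in\{0,1\}^d,\ a\cdot v\in U\}$. Then $\psi$ induces bijections
$$\tilde H\to H,\qquad \tilde U\to U,\qquad \tilde H+\tilde H+\tilde U\to H+H+U,$$
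because every coincidence of values comes from a short vector in $\ker\psi$. Extend the $d$ independent vectors to a basis of $V$, clear denominators, and apply the quasicube inequality. ∎

*Proof of Theorem 4.* Let $b\ge1$ be the largest integer strictly below $1/(4\varepsilon)$. It suffices to show that $k>2^{bc}$, so suppose $k\le2^{bc}$.

Let $d$ be large and put $n=2^{bd}$. Choose $v$ as in Lemma 5 with $h=\lceil n^{2+c}\rceil$. By avoiding finitely many more hyperplanes, we can also ensure that
$$A=\{a\cdot v:\ a\in\{0,\dots,2^b-1\}^d\}$$
has exactly $n$ elements. The $k$-fold sums of $A$ take at most $(k2^b)^d\le n^{1+c}$ values. So one of them has at least $n^{k-1-c}$ representations. Theorem A now gives $H$ and $K=O(n^\varepsilon)$, and $|H|\le h$ for large $d$.

The set $A$ is a disjoint union of translates of $Q_v$. One of them meets $H$ in a set $U$ with $|U|\ge2^d/K$. By Lemma 5 and Plünnecke's inequality,
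$$\frac{2^d}{K}\,|H|\le|H+H+U|\le|H+H+H|\le K^3|H|.$$
Thus $K\ge2^{d/4}=n^{1/(4b)}$. Since $1/(4b)>\varepsilon$, this contradicts $K=O(n^\varepsilon)$ as $d\to\infty$. ∎

## References

* **[AV]** J. Alman and V. Vassilevska Williams, *Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs*, arXiv:2610.06783.
* **[BC]** E. Borenstein and E. Croot, *On a certain generalization of the Balog–Szemerédi–Gowers theorem*, arXiv:0805.3305.
* **[BG]** J. Bourgain and A. Gamburd, *Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$*, Ann. of Math. 167 (2008).
* **[BGGT]** E. Breuillard, B. Green, R. Guralnick and T. Tao, *Expansion in finite simple groups of Lie type*, arXiv:1309.1975.
* **[CIMY]** T. M. Chan, R. Itakura, Z. Ma and Y. Yu, *3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized*, arXiv:2610.42012.
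* **[FJX]** N. Fischer, C. Jin and Y. Xu, *Min-plus convolution lower bounds via a higher-order BSG theorem*, arXiv:2610.10354.
* **[GMRSZ]** B. Green, D. Matolcsi, I. Ruzsa, G. Shakan and D. Zhelezov, *A weighted Prékopa–Leindler inequality and sumsets with quasicubes*, arXiv:2003.04077.
* **[Go]** W. T. Gowers, *A new proof of Szemerédi's theorem for arithmetic progressions of length four*, Geom. Funct. Anal. 8 (1998).
* **[Ko]** E. Kowalski, *Exponential sums over small subgroups, revisited*, arXiv:2401.04756.
* **[MRSZ]** D. Matolcsi, I. Ruzsa, G. Shakan and D. Zhelezov, *An analytic approach to cardinalities of sumsets*, arXiv:2003.04075.
* **[Sc]** T. Schoen, *New bounds in Balog–Szemerédi–Gowers theorem*, Combinatorica 35 (2015).
* **[Sh]** I. D. Shkredov, *Additive dimension and the growth of sets*, arXiv:2205.07296.
* **[SSV]** B. Sudakov, E. Szemerédi and V. Vu, *On a question of Erdős and Moser*, Duke Math. J. 129 (2005).
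* **[Ta]** T. Tao, *Sumset and inverse sumset theory for Shannon entropy*, Combin. Probab. Comput. 19 (2010).
* **[TV]** T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.
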